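# Numerical method without critical slowing down for disordered quantum phase transitions in the large-N limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm for the saddle-point equations of disordered, overdamped O(N) order parameters at large N and prove a bound on its total cost. The algorithm lowers the external field geometrically and takes one Newton step at each field. The number of steps is logarithmic, for any ferromagnetic couplings, any temperature including zero, and any distance from criticality. A sparse preconditioner makes each step cheap. Up to logarithmic factors, the complete self-consistent solution on $n$ sites costs $n$, $n^{3/2}$ and $n^2$ operations in one, two and three dimensions. The fastest earlier method reaches these costs for a single iteration, and its iteration count grows as a power of $n$ near the transition.

## 1 Introduction

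Quenched disorder changes the character of many quantum phase transitions. Rare, locally ordered regions produce Griffiths singularities, and the critical point can be of infinite-randomness type, with exponentially small gaps [1, 2]. This behavior was predicted for overdamped O(N) order parameters [3], which describe superconducting nanowires and itinerant antiferromagnets.

At large N such a theory reduces to one self-consistency equation per site. These equations have been solved numerically for nanowires [4, 5] and for two-dimensional strange metals [6]. The small gaps make them stiff, and the existing solvers slow down near the transition. Nozadze and Vojta [5] made one iteration as cheap as a few sparse matrix inversions, but the number of iterations remained uncontrolled.

In this paper we remove that limitation. We prove that a logarithmic number of Newton steps suffices for every disorder realization (Theorem 1). We also prove that the whole calculation costs no more than one sparse inversion, up to logarithms (Theorem 2). All results are analytical.

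Section 2 defines the model and Sec. 3 reviews earlier methods. Section 4 describes the algorithm. Its convergence is established in Sec. 5 and its cost in Sec. 6. We conclude in Sec. 7. The appendices contain the supporting proofs.

## 2 The model

We consider an N-component field on $n$ sites, with action

$$
S=\frac12\int_0^{1/T}\!d\tau\Big[\sum_{i<j}J_{ij}(\varphi_i-\varphi_j)^2+\sum_i\Big(\alpha_i\varphi_i^2+\frac{\varphi_i^4}{2N}-2\sqrt N h\,\varphi_i^{(1)}\Big)\Big]+\frac T2\sum_{i,\omega}|\omega|\,|\tilde\varphi_i(\omega)|^2 .
$$

The couplings $J_{ij}=J_{ji}\ge0$ and the masses $\alpha_i$ are arbitrary. Frequencies are cut off at $\Lambda$.

Products, quotients and inequalities of vectors are componentwise. We write $[v]$ for the diagonal matrix with entries $v_i$, $\mathbf 1$ for the vector of ones, $\circ$ for the entrywise matrix product, and $\preceq$ for the order of quadratic forms. A *Stieltjes matrix* is a symmetric positive definite matrix with nonpositive off-diagonal entries. Its inverse is entrywise nonnegative, and it decreases entrywise when the diagonal is increased.

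Let $(\Delta x)_i=\sum_jJ_{ij}(x_i-x_j)$ and $M=\Delta+[r]$. The renormalized masses $r$ must lie in the convex set $\mathcal D$ on which $M$ is positive definite, and hence Stieltjes. Put

$$
G_s=(M+s)^{-1},\qquad G=G_0,\qquad \psi=hG\mathbf 1 .
$$

The vector $\psi$ is the local order parameter. The large-N equations of Ref. [5] are

$$
E(r,h):=r-\alpha-\rho=0,\qquad \rho_i=\int (G_s)_{ii}\,d\mu(s)+\psi_i^2 . \tag{1}
$$

For $T>0$ the measure $\mu$ represents the Matsubara sum,

$$
\int g\,d\mu=T\sum_{|k|\le m}g(2\pi T|k|),\qquad m=\lfloor\Lambda/2\pi T\rfloor .
$$

For $T=0$ it is $d\mu=ds/\pi$ on $[0,\Lambda]$. Let $w$ be the total mass of $\mu$.

The Jacobian of $E$ is

$$
H=I+B,\qquad B=\Pi+2[\psi]G[\psi],\qquad \Pi=\int G_s\circ G_s\,d\mu . \tag{2}
$$

The matrix $B$ is entrywise nonnegative, and it is positive definite by the Schur product theorem. Our bounds depend on the sample only through $n$ and the bare scale

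$$
A=\max\Big\{1,\ \Lambda,\ w,\ h,\ \max_i|\alpha_i|,\ \max_i\sum_jJ_{ij}\Big\},
$$

where $h$ is the field at which the solution is wanted.

**Lemma 1.** *For every field $h'\ge0$, Eq. (1) has a unique solution $r^*(h')\in\mathcal D$. It is smooth in $h'>0$ and satisfies*

$$
\rho_i\le 2A+h'^{2/3},\qquad \lambda_{\min}(M)\ge\max\Big\{\frac{h'}{\max_i\psi_i},\ \frac{T}{\sum_i\rho_i}\Big\},
$$

*where the first entry of the maximum is omitted if $h'=0$. For $h'\le A$,*

$$
\|r^*(h')-r^*(0)\|_2^2\le2nh'\sqrt A . \tag{3}
$$

The proof is in Appendix A.

## 3 Existing numerical approaches

Del Maestro *et al.* [4] diagonalize $M$ in each iteration, at cost $O(n^3)$. Patel, Lunts and Sachdev [6] do the same in two dimensions, lowering the mean mass gradually to keep $M$ positive. Their allowed step shrinks near criticality. They report up to order $10^4$ diagonalizations per sample at $n=25\,600$.

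Nozadze and Vojta [5] compute only the diagonal of $G_s$ and iterate Eq. (1) by simple mixing, at $T>0$. On a chain, one iteration costs $O(n\log(1/T))$ at zero field. They find about $n^y$ iterations, with $y=0.6$ at one point of the Griffiths phase, and they expect $y$ to diverge at criticality. For $d=2$ and $3$ they estimate total costs $n^{y+3/2}$ and $n^{y+2}$. None of these three works bounds the number of iterations.

Equation (1) is also the optimality condition of a convex program. For $T>0$, standard interior-point theory [7] gives a step count that grows as the square root of the number of space-time sites. For M-matrix scaling, which is the equation $x_i(Zx)_i=1$ with $Z$ Stieltjes, Vladu [8] reduced the count to $\tilde O(n^{1/3})$. Liu, Sidford and Tu [9] made it polylogarithmic by following a path in a maximum norm. Our analysis is in the same spirit. Their equation, however, has a sparse Jacobian and does not contain the diagonal of an inverse. To control that term we use Chen's theorem on entrywise powers of inverse M-matrices [10, 11].

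General solvers exist for dense systems of related type. Reference [12] treats inverse M-matrices in time $\tilde O(n^2)$. Reference [13] sparsifies implicitly given Laplacians with an $n^{o(1)}$ overhead. We use neither, because Eq. (2) admits an explicit preconditioner with polylogarithmic overhead.

## 4 Method

Fix a target field $h>0$ and an accuracy $0<\varepsilon\le1$. Zero field is treated in Sec. 5. Set

$$
c=500A,\qquad r^{(0)}=c\mathbf 1,\qquad h_0=c^{3/2},\qquad h_k=\max\{h,\ h_0/1.01^k\}.
$$

The algorithm is

$$
r^{(k)}=r^{(k-1)}-H^{-1}E,\qquad\text{with $H$ and $E$ evaluated at }(r^{(k-1)},h_k). \tag{4}
$$

The dense matrix $H$ is never formed. A step uses three ingredients.

**Frequency grid.** Put $\lambda=h/(25\sqrt A)$ and $s_k=2^k\lambda$. Let $K$ be the first index with $s_K\ge520A$. Divide the frequency axis into the panels $I_0=[0,s_0]$ and $I_k=(s_{k-1},s_k]$ for $1\le k\le K$. On each panel, $\mu$ is replaced by a Gauss rule (Appendix C). We write

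$$
w_k=\mu(I_k),\qquad W_k=\mu([0,s_k]).
$$

**Products with $H$.** Selected inversion [14, 15] computes the diagonal of $G_s$ by a fixed sequence of arithmetic operations. We have

$$
(G_s\circ G_s)x=-\frac{d}{dt}\,\mathrm{diag}\,(M+s+t[x])^{-1}\Big|_{t=0}.
$$

Differentiating the sequence of operations therefore gives this product at a constant multiple of the same cost.

**Preconditioner.** The linear system in Eq. (4) is solved iteratively. On an open chain we precondition it with

$$
P=I+2[\psi]G[\psi]+\sum_{k=0}^Kw_k\,G_{s_k}\circ G_{s_k}. \tag{5}
$$

In higher dimensions we draw independent vectors $\sigma_{kl}$ of uniform random signs, put $\xi_{kl}=G_{s_k}\sigma_{kl}$, and use

$$
P=I+2[\psi]G[\psi]+\sum_{k=0}^K\frac{W_ks_k}{p}\sum_{l=1}^p[\xi_{kl}]\,G_{s_k}[\xi_{kl}] . \tag{6}
$$

Only a polylogarithmic number $p$ of samples is needed, and both matrices can be inverted by sparse elimination.

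## 5 Results

**Theorem 1.** *For any couplings $J_{ij}\ge0$, any masses $\alpha_i$ and any $T\ge0$, all iterates of Eq. (4) lie in $\mathcal D$. After*

$$
n_{\rm it}=\Big\lceil\frac{\ln(h_0/h)}{\ln1.01}\Big\rceil+\Big\lceil\log_2\ln\frac{200}{\varepsilon}\Big\rceil
$$

*steps,*

$$
(1-\varepsilon)M^*\preceq M\preceq(1+\varepsilon)M^*,\qquad |\psi_i/\psi_i^*-1|\le\varepsilon\quad\text{for all }i, \tag{7}
$$

*where the star denotes the exact solution at field $h$.*

At fixed $A$, the count is independent of the system size, the dimension and the temperature. The accuracy in Eq. (7) is relative. It therefore also controls the gap and every susceptibility $z^{\mathsf T}G_sz$, however small the gap is.

The proof measures a change $v$ of the masses in the norm

$$
\|v\|_r=\max_i\frac{(B|v|)_i}{\psi_i^2},
$$

with $B$ and $\psi$ evaluated at $r$ and at the current field. Unlike the usual Euclidean Hessian norm, this norm does not add up contributions from distant rare regions. Appendix B proves the following estimates.

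**Lemma 2.** *Fix a positive field and $r\in\mathcal D$. Let $r'=r+v$, $\theta=\|v\|_r<2$ and $\kappa=\theta/2$. Primes denote quantities at $r'$.*

*(a) We have $(1-\kappa)M\preceq M'\preceq(1+\kappa)M$ and $(1-\kappa)\psi\le\psi'\le\psi/(1-\kappa)$. For every vector $e$, $\|e\|_{r'}\le(1-\kappa)^{-5}\|e\|_r$.*

*(b) $\|H^{-1}\psi^2\|_r\le1$.*

*(c) If $\theta<1/8$, the remainder $R=\rho'-\rho+Bv$ satisfies $\|H^{-1}R\|_r\le4\theta^2$.*

*Proof of Theorem 1.* Write $\|\cdot\|_{(h)}$ for the norm at field $h$ and masses $r^*(h)$. For use in Sec. 6, we allow step $k$ to have an error of size $\eta=\varepsilon/200$ in the norm $\|\cdot\|_{(h_k)}$.

*The starting point.* Consider the solution at $h_0=c^{3/2}$.

- At a site where $\psi$ is largest, $(\Delta\psi)_i\ge0$. Hence $(\psi_i^2-A)\psi_i\le r_i\psi_i\le h_0$, which gives $\psi^2\le c+A$.
- Lemma 1 then gives $\lambda_{\min}\ge0.99c$, so $\int(G_s)_{ii}\,d\mu\le A$.
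- At a site where $\psi$ is smallest, $h_0\le r_i\psi_i\le(2A+\psi_i^2)\psi_i$. This gives $\psi^2\ge c-2A$.

It follows that $|r_i^*-c|\le3A$. Moreover $(\Pi\mathbf 1)_i\le w/\lambda_{\min}^2$, and $G\psi\le(\max_i\psi_i)\,\psi/h_0\le\psi/(0.99c)$. Thus $\|\mathbf 1\|_{(h_0)}\le3/c$, and

$$
\|r^{(0)}-r^*(h_0)\|_{(h_0)}\le9A/c<1/50 .
$$

*Lowering the field.* Differentiating Eq. (1) gives $dr^*/d\ln h=2H^{-1}\psi^2$. By Lemma 2(b), this vector has norm at most 2.

Lower $\ln h$ by $dt$. At fixed $r$, the norm of a given vector grows by at most a factor $e^{2dt}$. By Lemma 2(a), the motion of $r^*$ contributes at most a factor $1+5\,dt+o(dt)$. Integrating, we find for $h'\le h$

$$
\|e\|_{(h')}\le(h/h')^7\|e\|_{(h)},\qquad
\|r^*(h)-r^*(h')\|_{(h')}\le\tfrac27\big[(h/h')^7-1\big].
$$

An error of at most $1/50$ at field $h_{k-1}$ therefore becomes at most $1.073/50+0.021<1/20$ at field $h_k$.

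*One Newton step.* Let $v=r^*-r$ and $x=\|v\|_{(h_k)}\le1/20$. Lemma 2(a) gives $r\in\mathcal D$ and $\theta=\|v\|_r\le1.135x$. Since $0=E(r^*)=E(r)+Hv-R$, the exact Newton step lands at $r^*-H^{-1}R$. By Lemma 2(c) and (a), the new error obeys

$$
x_{\rm new}\le(1-\theta/2)^{-5}\,4\theta^2+\eta\le6x^2+\eta\le1/50 . \tag{8}
$$

By induction, the error is at most $1/50$ after every step.

*The final steps.* Once $h_k=h$, Eq. (8) gives $12x_{\rm new}\le\max\{(12x)^2,24\eta\}$, starting from $12x\le0.24$. After $\lceil\log_2\ln(1/\eta)\rceil$ further steps, $x\le2\eta$. Lemma 2(a) then gives Eq. (7). ∎

**Corollary (zero field).** *Let $0<\delta\le1$. Run the algorithm with $h=\delta^2/(8n\sqrt A)$ and $\varepsilon=\delta/(12A)$. After $O(\ln(3nA/\delta))$ steps,*

$$
\max_i|r_i-r_i^*(0)|\le\delta .
$$

*For $T>0$ and $0<\varepsilon'\le1$, the choice $\delta=\varepsilon'T/(2nA)$ gives the zero-field matrix $M^*$ with relative accuracy $\varepsilon'$.*

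*Proof.* Equation (3) bounds the effect of the field by $\delta/2$. Lemma 1 gives $\|M^*\|\le6A$, so Eq. (7) bounds the remaining error by $\delta/2$. At zero field, Lemma 1 also gives $\lambda_{\min}\ge T/(2nA)$. ∎

## 6 Computational performance

We count exact arithmetic operations, for nearest-neighbor couplings on a hypercubic box with $n=L^d$ sites. With nested dissection [14, 15], factorization and selected inversion cost $O(t_{\rm inv})$, where

$$
t_{\rm inv}=n,\quad n^{3/2},\quad n^2\qquad\text{for } d=1,2,3 .
$$

For a positive definite system with $b$ unknowns per site, factorization costs $O(b^3t_{\rm inv})$. Each subsequent solution costs $O(b^2t_{\rm inv})$. Define

$$
\ell=\ln\frac{3nA^2}{\varepsilon h}.
$$

**Theorem 2.** *For every sample and every $T\ge0$, masses satisfying Eq. (7) can be computed*

- *on an open chain, deterministically, in $O(n\ell^4)$ operations;*
- *for $d=2,3$, with probability at least $1-e^{-\ell}$, in $O(t_{\rm inv}\ell^{13})$ operations.*

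*The implied constants are absolute. At zero field, the same bounds hold for the accuracy stated in the Corollary, with $\ell=\ln(3nA/\delta)$.*

These counts omit a table of quadrature nodes, which is computed once at a cost polynomial in $\ell$.

*Proof.* Both $n_{\rm it}$ and $K$ are $O(\ell)$.

*Required precision.* Lemma 1 gives $\rho^*\le502A$ at all fields $h_k$. By Lemma 2(a), every matrix $M$ at which a step is taken has its spectrum in $[\lambda,520A]$. Also $h/M_{ii}\le\psi_i\le25\sqrt A$. Thus $\|H\|$, $\|E\|_2$ and the ratio $\|e\|_{(h_k)}/\|e\|_2$ are at most $e^{O(\ell)}$, while $H\succeq I$.

The tolerance $\eta$ is therefore met if $\rho$, $H$ and the solution of the linear system have relative errors $e^{-C\ell}$, for a large enough absolute constant $C$. Appendix C achieves this with $O(\ell^2)$ frequencies. Evaluating $E$, or one product with the approximate $H$, then costs $O(\ell^2t_{\rm inv})$.

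*Inverting the preconditioner.* On an open chain, $g=G_s$ satisfies $g_{ij}g_{kk}=g_{ik}g_{kj}$ for $i\le k\le j$. So does $g\circ g$. It is therefore the covariance of a Gaussian Markov chain, and its inverse is tridiagonal. That inverse is obtained in $O(n)$ operations from the entries $g_{ii}$ and $g_{i,i+1}$.

Hence both Eq. (5) and Eq. (6) have the form

$$
P=I+\sum_{a=1}^b[u_a]Z_a^{-1}[u_a],
$$

where each $Z_a$ is positive definite and couples only nearest neighbors. The solution of $Px=y$ is $x=y-\sum_au_az_a$, where

$$
Z_az_a+u_a\sum_{a'}u_{a'}z_{a'}=u_ay .
$$

This is a positive definite lattice system with $b$ unknowns per site.

*The chain.* For $s\in I_k$ we have $G_{s_k}\preceq G_s\preceq2G_{s_k}$. By the Schur product theorem, Eq. (5) satisfies $P\preceq H\preceq4P$. Preconditioned Richardson iteration then needs $O(\ell)$ iterations. Since $b=O(\ell)$, a Newton step costs $O(n\ell^3)$.

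*Higher dimensions.* Appendix D shows that, with $p=O(\ell^3)$ fresh samples at each step, Eq. (6) satisfies

$$
H/110\preceq P\preceq2(K+1)H \tag{9}
$$

at all steps, with probability at least $1-e^{-\ell}$. Richardson iteration now needs $O(\ell^2)$ iterations, and $b=O(\ell^4)$. The factorization dominates, and a Newton step costs $O(t_{\rm inv}\ell^{12})$.

Multiplying by $n_{\rm it}$ proves both bounds. ∎

## 7 Conclusions

Up to logarithms, the disordered large-N equations can be solved at the cost of one sparse inversion. The table compares total costs, with logarithmic factors omitted.

| Method | $d=1$ | $d=2$ | $d=3$ | Number of iterations |
|---|---|---|---|---|
| Diagonalization [4, 6] | $n^3n_{\rm it}$ | $n^3n_{\rm it}$ | $n^3n_{\rm it}$ | no bound given |
| Selected inversion with mixing [5] | $n^{1+y}$ | $n^{3/2+y}$ | $n^{2+y}$ | empirical; $y$ expected to diverge at criticality |
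| This work | $n$ | $n^{3/2}$ | $n^2$ | proved logarithmic |

The new bounds hold at criticality and in the ordered phase, in a field, and at $T=0$. The path of the algorithm also passes along the whole order-parameter curve $\psi(h)$.

There are two limitations. First, at $T=h=0$ the guaranteed accuracy is absolute. Resolving a gap to relative accuracy requires $\delta$ below that gap, so $\ell$ grows with the logarithm of the inverse gap. Second, the constants and the powers of $\ell$ are worst-case values and are large. We have not analyzed rounding errors or implemented the method, so we make no claim about the size at which it overtakes existing codes.

Theorem 1 uses the Ohmic form of the dynamics only through the ferromagnetic sign of its imaginary-time kernel. At $T>0$, its proof therefore also applies when a second difference in imaginary time is added. This is a discrete version of the dispersion used in Ref. [6].

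## Appendix A: Bounds on the solution

We prove Lemma 1, writing $h$ for $h'$. The function

$$
\Omega(r)=-\tfrac12\|r-\alpha\|_2^2+\int\ln\det(M+s)\,d\mu-h^2\,\mathbf 1^{\mathsf T}G\mathbf 1
$$

has gradient $-E$ and Hessian $-H$. It is strictly concave on $\mathcal D$, which gives uniqueness.

For $h>0$, $\Omega$ tends to $-\infty$ at infinity. It also does so at the boundary of $\mathcal D$: there $M$ has a nonnegative null vector, so $\mathbf 1^{\mathsf T}G\mathbf 1$ diverges. Hence a solution exists. It is smooth in $h$ by the implicit function theorem.

The matrix $X=\int G_s\,d\mu+\psi\psi^{\mathsf T}$ is positive semidefinite, has diagonal $\rho$, and satisfies $(MX)_{ii}\le w+h\psi_i$. At a site where $\rho$ is largest, $(\Delta X)_{ii}\ge0$. Therefore

$$
(\rho_i-A)\rho_i\le A+h\sqrt{\rho_i},
$$

which forces $\rho_i\le2A+h^{2/3}$. The bounds on $\lambda_{\min}$ follow because the nonnegative matrix $G$ has row sums $\psi/h$, and because $T\,\mathrm{tr}\,G\le\sum_i\rho_i$.

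For $0<h\le A$ we have $\int d\mu/(\lambda_{\min}+s)\le3nA$. This integral diverges as $\lambda_{\min}\to0$, so the solutions stay in a compact subset of $\mathcal D$. A limit point as $h\to0$ solves Eq. (1) at zero field.

Finally, let $v=r^*(h)-r^*(0)$. The fluctuation part of $\rho$ has Jacobian $-\Pi\preceq0$. Subtracting the two equations and taking the scalar product with $v$ gives

$$
\|v\|_2^2\le\psi^{\mathsf T}[v]\psi\le\psi^{\mathsf T}M^*(h)\psi=h\sum_i\psi_i\le nh\sqrt{3A}.
$$

This proves Eq. (3). ∎

## Appendix B: Estimates for a Newton step

We prove Lemma 2.

### B.1 Reduction to a classical problem

Let $T>0$ and $q=2m+1$, so that $w=Tq$. Let $\mathcal K$ be the circulant matrix on $q$ time slices with eigenvalues $2\pi T|k|$, $|k|\le m$. For $t\ne0$, the Fejér identity gives

$$
\mathcal K_{t0}=\frac{2\pi T}{q}\sum_{|k|\le m}|k|e^{2\pi ikt/q}=-\frac{2\pi T}{q}\Big|\sum_{k=0}^{m-1}e^{2\pi ikt/q}\Big|^2\le0 .
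$$

Hence $M\otimes I+I\otimes\mathcal K$ is a Stieltjes matrix. Its inverse $\mathbb G$ satisfies

$$
w\,\mathbb G_{it,it}=\int(G_s)_{ii}\,d\mu,\qquad
w\sum_{t'}\mathbb G_{it,jt'}^2=\Pi_{ij},\qquad
\sum_{t'}\mathbb G_{it,jt'}=G_{ij}.
$$

On time-independent vectors, the quantities in Lemma 2 therefore coincide with those of a classical problem on the space-time lattice. It suffices to prove the lemma for an arbitrary Stieltjes matrix $M$, with

$$
\rho=w\,\mathrm{diag}\,G+\psi^2,\qquad B=w\,G\circ G+2[\psi]G[\psi].
$$

The case $T=0$ then follows by taking $T\to0$ at fixed $r$, $v$ and $h$, since the constants do not depend on the size of the lattice.

### B.2 Positivity

Part (ii) of the next lemma is the symmetric, quadratic case of Chen's theorem [10]; see also Ref. [11]. We include a short proof because we also need part (i).

**Lemma 3.** *Let $Z$ be Stieltjes, $X=Z^{-1}$ and $Q=(X\circ X)^{-1}$. Then (i) $Q(X\nu)^2\ge0$ for every vector $\nu\ge0$, and (ii) $Q$ is Stieltjes.*

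*Proof.* (i) Put $a=X\nu$. Let $v$ minimize $\frac12v^{\mathsf T}(X\circ X)v-v\cdot a^2$ over $v\ge0$. Define $f_i=(\sum_jX_{ij}^2v_j)^{1/2}$. The optimality conditions say that $f\ge a$, with equality on the support $S$ of $v$.

For $i\notin S$ and $j\in S$ we have $Z_{ii}X_{ij}=\sum_{k\ne i}|Z_{ik}|X_{kj}$. The triangle inequality in $\ell^2(v)$ gives $(Zf)_i\le0$ for $i\notin S$. Since $Za\ge0$, we obtain $(f-a)^{\mathsf T}Z(f-a)\le0$. Thus $f=a$, that is, $Qa^2=v\ge0$.

(ii) Fix an index $l$, and let $S$ now denote its complement. The inverse of $X_{SS}$ is a Schur complement of $Z$, and so is Stieltjes. Also $X_{Sl}=X_{SS}\nu$ with $\nu=-Z_{Sl}/Z_{ll}\ge0$. Part (i) gives

$$
-Q_{Sl}/Q_{ll}=(X\circ X)_{SS}^{-1}(X\circ X)_{Sl}\ge0 . \qquad ∎
$$

We represent the field by Griffiths' ghost site, and apply Lemma 3 to

$$
Z=\frac1w\begin{pmatrix}M&-h\mathbf 1\\-h\mathbf 1^{\mathsf T}&w+h\mathbf 1\cdot\psi\end{pmatrix},\qquad
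X=\begin{pmatrix}wG+\psi\psi^{\mathsf T}&\psi\\ \psi^{\mathsf T}&1\end{pmatrix}.
$$

The Schur complement of the ghost entry in $X\circ X$ is $wB$. By (ii), $B^{-1}$ is Stieltjes.

Define the closed cone $\mathcal C=\{Bv:v\ge0\}$. For $\nu\ge0$ and $\sigma\ge\psi\cdot\nu$, the vector $(wG\nu+\sigma\psi,\ \sigma)$ is $X$ times a nonnegative vector. Apply (i) to it and eliminate the ghost component. This gives the first of the inclusions

$$
w(G\nu)^2+2\sigma\psi\,G\nu\in\mathcal C,\qquad \psi\,G\nu\in\mathcal C . \tag{10}
$$

The second follows by dividing by $\sigma$ and letting $\sigma\to\infty$.

Define the vector $|x|_*=B|B^{-1}x|$. It is subadditive in $x$, and it equals $x$ for $x\in\mathcal C$. By Eq. (10), every signed vector $\nu$ satisfies

$$
|\psi\,G\nu|_*\le\psi\,G|\nu| . \tag{11}
$$

The matrix $H^{-1}B=(I+B^{-1})^{-1}$ is entrywise nonnegative. Hence $|H^{-1}x|\le y:=H^{-1}|x|_*$, and $By=|x|_*-y\le|x|_*$. Therefore

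$$
\|H^{-1}x\|_r\le\max_i\ (|x|_*)_i/\psi_i^2 . \tag{12}
$$

Since $\psi^2=\psi\,G(h\mathbf 1)\in\mathcal C$, this proves **part (b)**.

### B.3 Proof of part (a)

The matrix $U=G[|v|]$ is nonnegative, and the definition of the norm gives $U\psi\le\kappa\psi$. Its spectral radius is therefore at most $\kappa$. This means $[|v|]\preceq\kappa M$, which gives the bounds on $M'$.

Put $V=\sum_{k\ge0}U^k$, so that $V\psi\le\psi/(1-\kappa)$. The Neumann series gives $0\le G'\le VG$ entrywise. Thus $\psi'\le\psi/(1-\kappa)$. For the lower bound, let $\psi''=h(M+[|v|])^{-1}\mathbf 1\le\psi$. Then

$$
\psi'\ge\psi''=\psi-U\psi''\ge(1-\kappa)\psi .
$$

Now let $f_i=(w\sum_jG_{ij}^2|e_j|)^{1/2}$, and define $f'$ from $G'$ in the same way. The triangle inequality gives $f'\le Vf$. The Cauchy–Schwarz inequality gives $f'^2\le(V\psi)\,V(f^2/\psi)$. Adding the field term, we find

$$
B'|e|\le\frac{\psi\,V(B|e|/\psi)}{(1-\kappa)^2}\le\frac{\|e\|_r\,\psi^2}{(1-\kappa)^3}\le\frac{\|e\|_r\,\psi'^2}{(1-\kappa)^5}.
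$$

### B.4 Proof of part (c)

Put $\kappa'=\kappa/(1-\kappa)$, $\nu=v\psi'$, $u=\psi-\psi'=G\nu$ and $Y=[v]G'[v]$. Then $|u|\le G|\nu|\le\kappa'\psi$. The resolvent identity gives exactly

$$
R=w\,\mathrm{diag}(GYG)+2\psi\,G(vu)+u^2 .
$$

We bound $|\cdot|_*$ for each term.

*First term.* Let $e_j$ be the $j$th unit vector, and define

$$
g_j=Ge_j/\psi_j,\qquad F(a)=wa^2+2\psi a,\qquad F_j=F(g_j)=Be_j/\psi_j^2 .
$$

We have the identity

$$
w\,g_jg_l=2F\Big(\frac{g_j+g_l}2\Big)-\Big[\frac{F_j+F_l}{2}+\psi(g_j+g_l)\Big].
$$

By Eq. (10), both terms on the right belong to $\mathcal C$. Each is at most $F_j+F_l$; for the first this is the convexity of $F$. Thus $|wg_jg_l|_*\le2(F_j+F_l)$.

Also $(|Y|\psi)_j\le|v_j|(VU\psi)_j\le\kappa'|v_j|\psi_j$. Therefore

$$
|w\,\mathrm{diag}(GYG)|_*\le\sum_{j,l}2|Y_{jl}|\psi_j\psi_l(F_j+F_l)\le4\kappa'B|v|\le4\kappa'\theta\,\psi^2 .
$$

*Second term.* Equation (11) bounds it by $2\psi\,G|vu|\le2\kappa\kappa'\psi^2$.

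*Third term.* Put $t=u/\psi$. Using $M\psi=h\mathbf 1$ and $Mu=\nu$, direct expansion gives

$$
M(u^2/\psi)=2t\nu-\gamma,\qquad \gamma_i=ht_i^2+\sum_{j\ne i}|M_{ij}|\psi_j(t_i-t_j)^2\ge0 .
$$

Since $u^2/\psi\ge0$, it follows that $G\gamma\le2G|t\nu|$. Equation (11) now yields

$$
|u^2|_*\le\psi\,G(2|t\nu|+\gamma)\le4\psi\,G|t\nu|\le4\kappa'^2\psi^2 .
$$

For $\theta<1/8$ we have $\kappa'\le8\theta/15$. The three bounds add up to at most $\frac{856}{225}\theta^2\psi^2\le4\theta^2\psi^2$. Equation (12) completes the proof. ∎

## Appendix C: Acceleration of the frequency summation

Reference [5] groups high frequencies on a logarithmic grid. We combine such a grid with Gaussian summation [16] to control the error.

The atom of $\mu$ at $s=0$ is kept, as are the atoms of any panel that contains at most $q$ of them. On every other panel we use the $q$-point Gauss rule of $\mu$. It has positive weights and is exact for polynomials of degree $2q-1$. Its nodes and weights follow from the explicit recurrences of the discrete Chebyshev polynomials for $T>0$, or the Legendre polynomials for $T=0$.

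Let $x,y\ge\lambda$, and expand $g(s)=1/[(x+s)(y+s)]$ about the midpoint $\bar s$ of a panel. The half-length of the panel is at most $(\lambda+\bar s)/3$. On the panel, the term of order $j$ is therefore at most $(j+1)3^{-j}g(\bar s)$ in modulus, while $g\ge\frac9{16}g(\bar s)$. The relative quadrature error is thus $O(q9^{-q})$. The same argument applies to $1/(x+s)$, which controls $\rho$.

For $\Pi$, let $\lambda_a$ and $\phi_a$ be the eigenvalues and orthonormal eigenvectors of $M$. For any functions $f$ and $g$,

$$
z^{\mathsf T}\big(f(M)\circ g(M)\big)z=\sum_{a,b}\big(\phi_a^{\mathsf T}[z]\phi_b\big)^2f(\lambda_a)g(\lambda_b). \tag{13}
$$

The scalar error bound thus carries over to $H$ as a quadratic form. Taking $q=O(\ell)$ gives relative error $e^{-C\ell}$ with $O(\ell^2)$ frequencies.

## Appendix D: The preconditioner in higher dimensions

We prove Eq. (9). We first compare the mean of $P$ with $H$, and then bound the fluctuations.

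### D.1 The mean

The mean of $[\xi_{kl}]G_{s_k}[\xi_{kl}]$ is $G_{s_k}^2\circ G_{s_k}$. The Schur product theorem gives

$$
W_ks_k\,G_{s_k}^2\circ G_{s_k}\preceq W_k\,G_{s_k}\circ G_{s_k}\preceq\Pi . \tag{14}
$$

Hence $\mathbb EP\preceq(K+1)H$.

For the lower bound, take $\lambda\le x\le y\le s_K$ and put

$$
t_k=\frac{W_ks_k}{(x+s_k)^2(y+s_k)} .
$$

Choose $j$ with $x\le s_j\le2x$. In the integral $\int d\mu/[(x+s)(y+s)]$, the interval $[0,s_j]$ contributes at most $W_j/(xy)\le27t_j$. Each panel with $k>j$ contributes at most $8t_k$. The coefficients in Eq. (13) are symmetric in $a$ and $b$, and symmetrizing costs at most a factor 2. Therefore $\mathbb EP\succeq H/54$.

### D.2 The variance

The following inequality shows that a slow mode cannot make a single sample large.

**Lemma 4.** *Let $M$ be Stieltjes and $s>0$. Then*

$$
(G_s\circ G_s)^{-1}\circ G_s^2\ \preceq\ \frac{5(1+\ln n)}{s}\,(M+s).
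$$

*Proof.* By continuity we may assume that all entries of $G_s$ are positive. Write $Z=M+s$ and $Q=(G_s\circ G_s)^{-1}$. Take any $\psi>0$ with $M\psi\ge0$, and define $\mathcal L=[\psi]Z[\psi]$. Its quadratic form is

$$
\mathcal E(f)=\tfrac12\sum_{i,k}c_{ik}(f_i-f_k)^2+\sum_i\beta_if_i^2,
$$

with $c_{ik}=|M_{ik}|\psi_i\psi_k$ for $i\ne k$ and $\beta_i=\psi_i(Z\psi)_i>0$.

The vectors $a^j$ with entries $a^j_i=(G_s)_{ij}/(\psi_i\psi_j)$ satisfy $\mathcal La^j=e_j$. The numbers $p_{ij}=s\psi_j^2a_i^j$ satisfy $\sum_jp_{ij}\le1$, because $Z\psi\ge s\psi$.

*Step 1: a variational bound.* Let $X$ be any square matrix, with diagonal $y$. The Cauchy–Schwarz inequality for the Frobenius product gives

$$
(y\cdot x)^2\le\mathrm{tr}(X^{\mathsf T}ZXZ)\ x^{\mathsf T}(G_s\circ G_s)x
$$

for every $x$. Hence $y^{\mathsf T}Qy\le\mathrm{tr}(X^{\mathsf T}ZXZ)$.

For $z=\psi\zeta$, we have $z^{\mathsf T}(Q\circ G_s^2)z=\sum_jy_j^{\mathsf T}Qy_j$, where $y_j=z\,(G_se_j)$. The vector $y_j$ is the diagonal of the matrix

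$$
X_{ik}=\psi_j\psi_i\psi_k\,\zeta_i\,\frac{2a_i^ja_k^j}{a_i^j+a_k^j}.
$$

*Step 2: the energy of $X$.* Let $F(0)=0$ and $\Phi(b)=\int_0^bF'^2$. The Cauchy–Schwarz inequality gives

$$
(F(b)-F(b'))^2\le(b-b')(\Phi(b)-\Phi(b')),\qquad F(b)^2\le b\,\Phi(b).
$$

Applying $F$ and $\Phi$ componentwise, we obtain

$$
\mathcal E(F(a^j))\le\Phi(a^j)^{\mathsf T}\mathcal La^j=\Phi(a^j_j)\le\int_0^\infty F'^2 . \tag{15}
$$

The $b$-derivative of $2ab/(a+b)$ is $k_a(b)=2a^2/(a+b)^2$. In $L^2(0,\infty)$,

$$
\|k_a\|^2=\tfrac43a,\qquad \|\partial k_a/\partial\sqrt a\|^2=\tfrac{32}{15}.
$$

It follows that

$$
\|\zeta k_a-\zeta'k_{a'}\|^2\le\tfrac83(\zeta-\zeta')^2a+\tfrac{64}{15}\zeta'^2(\sqrt a-\sqrt{a'})^2 .
$$

Expand $\mathrm{tr}(X^{\mathsf T}ZXZ)$ in the first index of $X$, using the form $\mathcal E$. Apply Eq. (15) in the second index. Summing over $j$ and using $\sum_jp_{ij}\le1$ gives

$$
s\,z^{\mathsf T}(Q\circ G_s^2)z\le\tfrac83\,\mathcal E(\zeta)+\tfrac{32}{15}\sum_i\zeta_i^2D_i,\qquad
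D_i=\sum_{k,j}c_{ik}\big(\sqrt{p_{ij}}-\sqrt{p_{kj}}\big)^2 . \tag{16}
$$

*Step 3: an entropy bound for $D$.* Let $\chi(p)=p-p\ln p$ and $S_i=\sum_j\chi(p_{ij})$. Concavity and monotonicity of $\chi$ on $(0,1]$ give $0<S_i\le1+\ln n$. From $\ln t\le t-1$ we obtain

$$
\chi(p)-\chi(p')\ge\chi'(p)(p-p')+(\sqrt p-\sqrt{p'})^2 .
$$

On $(0,1]$ we also have $\chi'\ge0$ and $\chi(p)\ge p\chi'(p)$. Each column $p_{\cdot j}$ satisfies $\mathcal Lp_{\cdot j}\ge0$. Together these facts give

$$
(\mathcal LS)_i\ge D_i+\sum_j\chi'(p_{ij})(\mathcal Lp_{\cdot j})_i\ge D_i .
$$

Finally, $(S_i-S_k)(\zeta_i^2/S_i-\zeta_k^2/S_k)\le(\zeta_i-\zeta_k)^2$. Therefore

$$
\sum_i\zeta_i^2D_i\le(1+\ln n)\sum_i\frac{\zeta_i^2}{S_i}(\mathcal LS)_i\le(1+\ln n)\,\mathcal E(\zeta).
$$

Insert this in Eq. (16). Since $\mathcal E(\zeta)=z^{\mathsf T}Zz$ and $\frac83+\frac{32}{15}<5$, the lemma follows. ∎

### D.3 Concentration

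We use two inequalities of Tropp [17].

- For $n\times n$ matrices $Y_j$ and independent uniform signs $\sigma_j$, the probability that $\|\sum_j\sigma_jY_j\|\ge t$ is at most $2n\,e^{-t^2/2v}$. Here $v$ is the larger of $\|\sum_jY_jY_j^{\mathsf T}\|$ and $\|\sum_jY_j^{\mathsf T}Y_j\|$.
- Consider a sum of independent positive semidefinite matrices, each of norm at most $\tau$. Suppose its mean has extreme eigenvalues $m_-\le m_+$. Then the spectrum of the sum lies in $[m_-/2,\,2m_+]$, except with probability at most $2n\,e^{-m_-/8\tau}$.

Each random term of $H^{-1/2}PH^{-1/2}$ has the form $YY^{\mathsf T}/p$, where

$$
Y=\sum_j\sigma_jY_j,\qquad Y_j=\sqrt{W_ks_k}\;H^{-1/2}[G_{s_k}e_j]\,G_{s_k}^{1/2}.
$$

Equation (14) gives $\sum_jY_jY_j^{\mathsf T}\preceq I$. It also gives $W_kH^{-1}\preceq(G_{s_k}\circ G_{s_k})^{-1}$. By the Schur product theorem and Lemma 4,

$$
\sum_jY_j^{\mathsf T}Y_j=W_ks_k\,G_{s_k}^{1/2}\big(H^{-1}\circ G_{s_k}^2\big)G_{s_k}^{1/2}\preceq5\ell\,I .
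$$

For any constant $C$, it follows that $\|Y\|^2\le10C\ell^2$, except with probability $2ne^{-C\ell}$. In addition, $\|Y\|^2\le n$ always holds, by the Cauchy–Schwarz inequality.

Replace by zero every term that violates the first of these two bounds. This lowers the mean of the sum by at most $2(K+1)n^2e^{-C\ell}$ in norm. For large $C$, the spectrum of the mean then lies in $[1/55,\,K+1]$.

The deterministic part of $H^{-1/2}PH^{-1/2}$ has norm at most 1, and we split it into $p$ equal terms. The second inequality now applies with $\tau=10C\ell^2/p$. Take $p=\lceil C'\ell^3\rceil$, with $C$ and then $C'$ sufficiently large. A union bound over the $O(\ell^4)$ samples and the $O(\ell)$ Newton steps shows that, with probability at least $1-e^{-\ell}$, no term is replaced and Eq. (9) holds at every step. ∎

## References

[1] D. S. Fisher, Phys. Rev. B **51**, 6411 (1995).

[2] T. Vojta, J. Phys. A **39**, R143 (2006).

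[3] J. A. Hoyos, C. Kotabage and T. Vojta, Phys. Rev. Lett. **99**, 230601 (2007).

[4] A. Del Maestro, B. Rosenow, M. Müller and S. Sachdev, Phys. Rev. Lett. **101**, 035701 (2008).

[5] D. Nozadze and T. Vojta, *Numerical method for disordered quantum phase transitions in the large-N limit*, arXiv:1302.5839.

[6] A. A. Patel, P. Lunts and S. Sachdev, *Localization of overdamped bosonic modes and transport in strange metals*, arXiv:2312.06751.

[7] Y. Nesterov and A. Nemirovskii, *Interior-Point Polynomial Algorithms in Convex Programming* (SIAM, 1994).

[8] A. Vladu, *Breaking the barrier of self-concordant barriers: faster interior point methods for M-matrices*, arXiv:2504.20619.

[9] C.-H. Liu, A. Sidford and T.-W. Tu, *Near-optimal parallel M-matrix scaling*, arXiv:2610.22302.

[10] S. Chen, Linear Algebra Appl. **381**, 53 (2004).

[11] C. Dellacherie, S. Martínez and J. San Martín, SIAM J. Matrix Anal. Appl. **31**, 289 (2009).

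[12] A. Jambulapati, J. Li, C. Musco, K. Shiragur, A. Sidford and K. Tian, *Structured semidefinite programming for recovering structured preconditioners*, arXiv:2310.18265.

[13] A. Jambulapati, J. Li and K. Tian, *Radial isotropic position via an implicit Newton's method*, arXiv:2504.05687.

[14] A. George, SIAM J. Numer. Anal. **10**, 345 (1973); R. J. Lipton, D. J. Rose and R. E. Tarjan, *ibid.* **16**, 346 (1979).

[15] A. M. Erisman and W. F. Tinney, Commun. ACM **18**, 177 (1975); L. Lin, J. Lu, L. Ying, R. Car and W. E, Commun. Math. Sci. **7**, 755 (2009).

[16] H. Monien, Math. Comp. **79**, 857 (2010).

[17] J. A. Tropp, Found. Comput. Math. **12**, 389 (2012).
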